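# LACUNARY POLYNOMIALS OF BOUNDED LENGTH AND THEIR IRREDUCIBLE FACTORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In 1965 Schinzel conjectured that the non-cyclotomic part of $F(t^{a_1},\dots,t^{a_n})$ factors only for reasons already visible in $F$. This is known when $F$ is not reciprocal. We prove it for every $F$ and for all exponent vectors outside an explicit set of density zero. For example, a reciprocal polynomial with at least seven fixed coefficients has an irreducible non-cyclotomic part for almost all choices of exponents. The proof starts from the height bound for the intersection of a fixed hypersurface with varying algebraic subgroups, and combines it with congruences for power sums.

## 1. Introduction

For $F\in\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $a\in\mathbb Z^n$, put
$$F_a(t)=F(t^{a_1},\dots,t^{a_n}),\qquad |a|=\max_i|a_i|.$$
These polynomials have bounded length and arbitrarily large degree. Following Schinzel, we write $Kf$ for what remains of $f$ after removing the powers of $t$ and all cyclotomic factors. It is defined up to a constant. Irreducibility is meant over $\mathbb Q$ unless we say otherwise. The basic question about these polynomials is the following.

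**Question 1.** If $F$ is irreducible, is $KF_a$ irreducible for almost all $a$?

There is one evident obstruction. The polynomial $t^{a_1}+4t^{a_2}$ splits whenever $4\mid a_1-a_2$, because $x_1+4x_2$ splits once fractional exponents are allowed.

To take this into account, call a finitely generated group $\Lambda$ with $\mathbb Z^n\subset\Lambda\subset\mathbb Q^n$ a *lattice*. Its group ring $\mathbb Q[\Lambda]$ is again a Laurent polynomial ring in $n$ variables. We say that $\Lambda$ is *$a$-integral* if $\langle\lambda,a\rangle\in\mathbb Z$ for all $\lambda\in\Lambda$. In that case $x^\lambda\mapsto t^{\langle\lambda,a\rangle}$ defines a homomorphism $P\mapsto P_a$ from $\mathbb Q[\Lambda]$ to $\mathbb Q[t^{\pm1}]$. Consider the following property of $a$.

> $(\mathrm S_C)$ There is an $a$-integral lattice $\Lambda$ with $[\Lambda:\mathbb Z^n]\le C$ such that, if $F=P_1\cdots P_k$ is the factorization into irreducibles in $\mathbb Q[\Lambda]$, then $K(P_1)_a,\dots,K(P_k)_a$ are irreducible and pairwise coprime.

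An irreducible $F$ is *cyclotomic* if it divides $x^\lambda-1$ for some nonzero $\lambda\in\mathbb Z^n$. The next statement is from [16] (see also [1]), where $\Lambda$ is recorded by a matrix.

**Conjecture 1.** (Schinzel) *Let $F$ be irreducible and not cyclotomic. There is $C$ such that every $a\in\mathbb Z^n$ either satisfies $(\mathrm S_C)$ or is orthogonal to some $\lambda\in\mathbb Z^n$ with $0<|\lambda|\le C$.*

The correct form of **Question 1** is therefore:

**Question 2.** Is there $C$ such that $(\mathrm S_C)$ holds for almost all $a$?

Conjecture 1 is known for $n=1$ [16]. It is also known when $F$ is not *reciprocal*, that is, when $F(x_1^{-1},\dots,x_n^{-1})$ is not $\pm F$ times a monomial ([17], [18, Chapter 6]). The proofs go back to an idea of Ljunggren [13], developed further in [7] and [15]. One replaces a factor by its reciprocal and compares the two products, so reciprocal factors escape the method. A function field analogue of the conjecture is proved in [1], and multiple roots are treated in [2].

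For reciprocal $F$, lower bounds for heights [4, 5] limit the number of non-cyclotomic factors, but they do not give irreducibility (see [8] for $A$-polynomials). To our knowledge **Question 2** was open for reciprocal $F$, already for $n=2$. We answer it for all $F$. The simplest case reads as follows.

**Theorem 1.1.** *Suppose that $F(x_1^k,\dots,x_n^k)$ is irreducible for every $k\ge1$. Then $KF_a$ is irreducible for all but $O(A^n/\log A)$ of the vectors $a$ with $|a|\le A$.*

Our starting point is the method that Jeon [10] used for hyperbolic Dehn fillings. He regards a filling as an intersection point of a fixed variety with a varying algebraic subgroup, bounds its height uniformly, and concludes that its degree is large. Here a root $t$ of $F_a$ gives an intersection point $(t^{a_1},\dots,t^{a_n})$ of the hypersurface $F=0$ with a one-parameter subgroup. The height bound is then elementary, as in Hodgson's argument for one cusp [10, Theorem 3.11]. Bombieri and Zannier used heights of such points to study common factors of lacunary polynomials [18, Appendix].

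The new step is to extract the exact degree from the height bound. The bound implies that most power sums of an irreducible factor of $F_a$ are much smaller than $\deg F_a$. These sums satisfy congruences, and also a linear recurrence with boundedly many terms. Together, the two force the sums to stay small outside a very thin set. A factor described by so few exponents can be lifted to a factor of $F$.

The argument applies to the *generic* vectors of Definition 2.1, and gives our main theorem.

**Theorem 1.2.** *Let $F\in\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ be irreducible and not cyclotomic. There is $C$ such that $(\mathrm S_C)$ holds for every generic $a$ with $|a|\ge C$. The number of non-generic $a$ with $|a|\le A$ is $O(A^n/\log A)$.*

We do not prove Conjecture 1 for the remaining vectors. Section 7 explains the obstacle.

The following family of reciprocal polynomials illustrates the result.

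**Theorem 1.3.** *Let $c_0,\dots,c_n$ be integers with $c_1\cdots c_n\ne0$. Assume that $n\ge3$, or that $n=2$ and $c_0\ne\pm2c_1\pm2c_2$. Then the non-cyclotomic part of*
$$c_0+\sum_{i=1}^n c_i\,(t^{a_i}+t^{-a_i})$$
*is irreducible for all but $O(A^n/\log A)$ of the vectors $a$ with $|a|\le A$.*

Sections 2 and 3 collect the background. Section 4 studies the power sums of a factor, and Section 5 proves Theorems 1.2 and 1.1. Theorem 1.3 is proved in Section 6, and Section 7 contains some comments.

## 2. Background I (Lacunary Polynomials)

In Sections 2–5, $F\in\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a fixed irreducible, non-cyclotomic polynomial. Constants implied by $\ll$ and $O(\cdot)$ depend only on $F$.

**2.1. Generic vectors** Suppose that $F$ has $N+1$ terms. Let $L\ge2$ be the sum of the absolute values of its coefficients, and let $\Delta$ be the largest value of $|\lambda-\lambda'|$ for two exponents $\lambda,\lambda'$ of $F$. Put
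$$\delta=\frac1{24n(N+8)},\qquad \kappa=\frac{\delta}{4n\Delta L}.$$

**Definition 2.1.** *A vector $a\in\mathbb Z^n$ with $|a|\ge3$ is generic if the following conditions hold.*

*(G1) $\langle\lambda,a\rangle\ne0$ for all $\lambda\in\mathbb Z^n$ with $0<|\lambda|\le|a|^{1/(2n)}$.*

*(G2) The two smallest of the numbers $\langle\lambda,a\rangle$, for $\lambda$ an exponent of $F$, differ by at least $|a|/(\kappa\log|a|)$.*

*(G3) Let $f_0$ be the coefficient of $F$ at the exponent giving the smallest of these numbers. If $p$ is a prime dividing $f_0$ and $\lambda\in\mathbb Z^n$ satisfies $0<|\lambda|\le1/\kappa$, then $\langle\lambda,a\rangle$ is not divisible by any power of $p$ exceeding $|a|^\kappa$.*

Condition (G3) is empty when $f_0=\pm1$.

**Lemma 2.2.** *There are $O(A^n/\log A)$ non-generic vectors with $|a|\le A$.*

*Proof.* We may discard the vectors with $|a|\le A^{1/2}$. Condition (G1) excludes $O(A^{1/2})$ hyperplanes, each containing $O(A^{n-1})$ vectors. Condition (G2) excludes $O(1)$ slabs of width $O(A/\log A)$. Condition (G3) excludes $O(1)$ congruences with moduli of size about $A^{\kappa/2}$, and hence $O(A^{n-\kappa/2})$ vectors. $\square$

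**2.2. Normalization** From now on $a$ is generic and $|a|$ is sufficiently large in terms of $F$. After dividing $F$ by a monomial, we can write
$$F=\sum_{i=0}^Nf_ix^{\lambda_i},\qquad f(t):=F_a(t)=\sum_{i=0}^Nf_it^{e_i},$$
where $\lambda_0=0$, $e_i=\langle\lambda_i,a\rangle$ and
$$0=e_0<e_1<\dots<e_N=:D .$$
By (G2) we have $|a|/\log|a|\le D\le n\Delta|a|$, so $\log|a|\le2\log D$.

Put $r=\lceil D/e_1\rceil$. Then $r\le2n\Delta\kappa\log D+1$, and the choice of $\kappa$ gives

(2.1) $$r\ll\log D,\qquad L^r\le D^\delta .$$

We also have $1/\kappa\ge L\Delta$ and $|a|^\kappa\le D^{\delta/L}$. So (G3) has the following consequence.

(2.2) *If $p\mid f_0$, then no nonempty sum of at most $L$ of the numbers $e_1,\dots,e_N$ (with repetitions allowed) is divisible by a power of $p$ exceeding $D^{\delta/L}$.*

Let $\Sigma$ be the set of all sums of the $e_i$, including $0$. An element of $\Sigma$ of size at most $J$ is a sum of at most $J/e_1$ of the numbers $e_1,\dots,e_N$. Hence

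(2.3) $$\#\big(\Sigma\cap[0,J]\big)\le(J/e_1+1)^N .$$

**2.3. Two finiteness theorems** The first theorem is due to Gourin [9], following Ritt, when the Newton polytope of $F$ has dimension at least two. When that polytope is a segment it is Schinzel's one-variable theorem [16]. The second is due to Laurent [12].

**Theorem 2.3.** *The number of irreducible factors of $F(x_1^k,\dots,x_n^k)$ is bounded independently of $k$.*

**Theorem 2.4.** *The torsion points of a subvariety of $(\mathbb C^*)^n$ lie in finitely many torsion cosets contained in that subvariety.*

**Lemma 2.5.** *The cyclotomic part of $f$ has degree $\ll|a|^{1-1/(2n)}$.*

*Proof.* Apply Theorem 2.4 to $F=0$. Since $F$ is irreducible and not cyclotomic, each of the resulting cosets has codimension at least two. So on each coset we have $x^\lambda=x^{\lambda'}=1$ for two fixed independent vectors $\lambda,\lambda'\in\mathbb Z^n$.

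If $(t^{a_1},\dots,t^{a_n})$ lies in this coset, then $t^m=1$ for $m=\gcd(\langle\lambda,a\rangle,\langle\lambda',a\rangle)$. The integer vector
$$\big(\langle\lambda',a\rangle\lambda-\langle\lambda,a\rangle\lambda'\big)/m$$
is nonzero, orthogonal to $a$, and of size $\ll|a|/m$. Thus $m\ll|a|^{1-1/(2n)}$ by (G1). Finally, a nonzero root of a polynomial with $N+1$ terms has multiplicity at most $N$. $\square$

## 3. Background II (Number Theory)

**3.1. Height** It is convenient to work with the inverses of the roots of $f$. They are the roots of
$$f^*(z)=z^Df(1/z)=\sum_{i=0}^N f_iz^{D-e_i}.$$
Let $h$ denote the absolute logarithmic Weil height.

**Lemma 3.1.** *Let $f^*(\alpha)=0$. Then:*

*(1) $|\alpha|\le L^{1/e_1}$;*

*(2) $f_0^{\lceil j/e_1\rceil}\alpha^j$ is an algebraic integer for every $j\ge0$;*

*(3) $h(\alpha)\le2(\log L)/e_1$.*

*Proof.* We have $f_0=-\sum_{i\ge1}f_i\alpha^{-e_i}$. If $|\alpha|>1$, this gives $1\le L|\alpha|^{-e_1}$. If $|\alpha|_v>1$ at a finite place $v$, it gives $|f_0|_v\le|\alpha|_v^{-e_1}$. These inequalities prove (1) and (2). Summing them over all places proves (3). $\square$

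Thus the point $(\alpha^{a_1},\dots,\alpha^{a_n})$ has height $\ll|a|/e_1$. This is uniformly bounded when $e_1$ is comparable to $|a|$, and (G2) allows only a logarithmic loss.

In the other direction we use Dobrowolski's theorem [5] in the following weak form.

**Theorem 3.2.** *There is an absolute constant $c>0$ such that every nonzero algebraic number $\alpha$ of degree $d$, other than a root of unity, satisfies $h(\alpha)\ge c/\big(d(\log3d)^3\big)$.*

Fix a prime $\ell$ with $D^\delta\le\ell\le2D^\delta$. It does not divide $f_0$.

**Corollary 3.3.** *If $f^*(\alpha)=0$ and $\alpha$ is not a root of unity, then $f^*(\alpha^\ell)\ne0$.*

*Proof.* Otherwise Lemma 3.1, applied to $\alpha^\ell$, gives $h(\alpha)\ll D^{-1-\delta}\log D$. Since $\alpha$ has degree at most $D$, this contradicts Theorem 3.2. $\square$

**3.2. Congruences** The congruences in the next lemma are classical and go back to Gauss. Congruences between power sums are also an ingredient of Dimitrov's proof of the Schinzel–Zassenhaus conjecture [4].

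**Lemma 3.4.** *Let $p$ be a prime, and suppose that $\prod_i(1-\beta_it)\in\mathbb Z_{(p)}[t]$. Then*
$$\sum_{d\mid j}\mu(j/d)\sum_i\beta_i^d\ \in\ j\,\mathbb Z_{(p)}\qquad(j\ge1).$$
*In particular, $\sum_i\beta_i^p\equiv\sum_i\beta_i\pmod p$.*

*Proof.* Every series in $1+t\mathbb Z_{(p)}[[t]]$ can be written as $\prod_{j\ge1}(1-t^j)^{c_j}$ with $c_j\in\mathbb Z_{(p)}$. Taking logarithmic derivatives gives $\sum_i\beta_i^j=\sum_{d\mid j}dc_d$. Now apply Möbius inversion. $\square$

**3.3. Mean square of the power sums** Fix an irreducible non-cyclotomic factor $g\in\mathbb Z[t]$ of $f$. Write
$$g(t)=g(0)\prod_{\nu=1}^d(1-\alpha_\nu t),$$
so that $g(0)\mid f_0$. Let $\alpha=\alpha_1$, and let $\operatorname{Tr}$ be the trace from $\mathbb Q(\alpha)$ to $\mathbb Q$. Put
$$S_j=\operatorname{Tr}(\alpha^j),\qquad w_j=\sum_{m\mid j}\mu(j/m)S_m,\qquad\text{so that}\qquad S_j=\sum_{m\mid j}w_m .$$
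By Lemma 3.1(2), $f_0^rS_j$ and $f_0^rw_j$ are integers for $1\le j\le D$. Since $f^*(\alpha)=0$, we also have

(3.1) $$f_0S_j=-\sum_{i=1}^Nf_iS_{j-e_i}.$$

The following use of the discriminant is familiar from quantitative equidistribution; compare [6].

**Lemma 3.5.** $\displaystyle\sum_{j\le D}w_j^2/j\ll D^{1+3\delta}$.

*Proof.* Put $\rho=L^{-1/e_1}e^{-1/D}$ and $z_\nu=\rho\alpha_\nu$. Then $|z_\nu|\le e^{-1/D}$ by Lemma 3.1. In the unit disc we have $|z-z'|\le|1-z\bar z'|$. Therefore
$$\sum_{m\ge1}\frac{\rho^{2m}S_m^2}{m}=-\sum_{\nu,\nu'}\log|1-z_\nu\bar z_{\nu'}|\le-\sum_{\nu\ne\nu'}\log|z_\nu-z_{\nu'}|+D\log D .$$
The discriminant of $g$ is a nonzero integer, so
$$\prod_{\nu\ne\nu'}|\alpha_\nu-\alpha_{\nu'}|\ge|g(0)|^{2-2d}\ge L^{-2D}.$$
Hence the right side is at most
$$D^2\log(1/\rho)+2D\log L+D\log D\ll D\log D .$$
For $m\le D$ we have $\rho^{-2m}\ll D^{2\delta}$ by (2.1). Thus $\sum_{m\le D}S_m^2/m\ll D^{1+2\delta}\log D$.

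Let $\tau$ be the divisor function. By the Cauchy–Schwarz inequality, $w_j^2\le\tau(j)\sum_{m\mid j}S_m^2$. Summing over $j$ and using $\tau(j)\ll D^{\delta/2}$ proves the lemma. $\square$

## 4. Power Sums of a Factor

**4.1. The exceptional set** Define
$$B=\{1\le j\le D:\ |w_j|>D^{1-4\delta}\},$$
$$X=\{mb+\sigma:\ m\ge1,\ b\in B,\ \sigma\in\Sigma\}.$$
Lemma 3.5 gives

(4.1) $$\sum_{b\in B}\frac1b\ll D^{-1+11\delta}.$$

The set $X$ is closed under taking multiples and under adding any $e_i$. So if a positive integer $j$ lies outside $X$, then so do its divisors and the numbers $j-e_i$.

A priori $S_j$ may grow exponentially in $j/D$. The next proposition shows that this does not happen outside $X$.

**Proposition 4.1.** *If $1\le j\le D^2$ and $j\notin X$, then $f_0^{\,r+L+1}S_j$ is an integer of absolute value $\ll D^{1-2\delta}$.*

*Proof.* Call $j$ *regular* if its largest divisor composed of primes dividing $f_0$ is at most $D^\delta$. Call $j$ *plain* if it is regular or at most $D$. Divisors of plain numbers are plain.

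We prove by induction that every plain $j\notin X$ with $j\le D^2$ satisfies

(4.2) $$f_0^rw_j\in\mathbb Z,\qquad|w_j|\le D^{1-4\delta}.$$

For $j\le D$ this holds because $j\notin B$.

Now let $D<j\le D^2$ with $j\notin X$, and suppose that (4.2) holds for all smaller plain numbers outside $X$. We sum over divisors and use $\tau(m)\le D^\delta$ for $m\le D^2$. This shows that every plain $m<j$ outside $X$ satisfies

(4.3) $$f_0^rS_m\in\mathbb Z,\qquad|S_m|\le D^{1-3\delta}.$$

Expand $S_j$ by (3.1). Expand again every term whose index is not plain, and continue in this way. All indices that occur are positive, smaller than $j$, and outside $X$.

Each branch of this expansion stops within $L+1$ steps. Indeed, otherwise the branch contains $L+1$ successive indices that are not regular. Each of them is divisible by a power greater than $D^{\delta/L}$ of some prime dividing $f_0$. There are fewer than $L$ such primes, so two of these indices share the same prime. Their difference contradicts (2.2).

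It follows from (4.3) that

(4.4) $$f_0^{\,r+L+1}S_j\in\mathbb Z,\qquad|S_j|\le L^{L+1}D^{1-3\delta}.$$

This holds whether or not $j$ is plain.

Suppose now that $j$ is plain, hence regular. We have
$$w_j=S_j-\sum_{m\mid j,\ m<j}w_m .$$
By (4.2), (4.4) and (2.1), $f_0^{\,r+L+1}w_j$ is an integer of absolute value $\ll D^{1-2\delta}$. By Lemma 3.4 it is divisible by the largest divisor of $j$ prime to $f_0$, and that divisor exceeds $D^{1-\delta}$. Hence $w_j=0$, which completes the induction.

The proposition now follows from (4.3), (4.4) and (2.1). $\square$

**4.2. A sparse sequence** We next turn small values into zeros. The congruence used for this is Dobrowolski's [5]. Kari and Szabados [11] use the same congruence to annihilate bounded integer configurations.

Put $s=\lceil2/\delta\rceil$ and
$$\gamma=f^*(\alpha^\ell)^s,\qquad T_j=\operatorname{Tr}(\gamma\alpha^j),\qquad Y=\{1\le j\le D:\ T_j\ne0\}.$$
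By Corollary 3.3, $\gamma\ne0$. The sequence $T_j$ also satisfies the recurrence (3.1). By induction on $j$, this gives

(4.10) $$j\ge1\ \text{ and }\ T_j\ne0\quad\Longrightarrow\quad j\in Y+\Sigma .$$

Expand
$$f^*(z^\ell)^s=\sum_{k\in E}b_kz^k .$$
Here $\#E\ll1$ and $\sum|b_k|\le L^s$. Each $k\in E$ satisfies $0\le k\le s\ell D$, and has the form $\langle\lambda,a\rangle$ with $\lambda\in\mathbb Z^n$ and $|\lambda|\ll D^\delta$. Put $J=(s\ell+1)D$. Then $J\le D^2$ and $J/e_1\ll D^\delta\log D$.

**Proposition 4.2.** $\#Y\ll D^{(2N+12)\delta}$.

*Proof.* We have $f^*(z^\ell)\equiv f^*(z)^\ell\pmod\ell$, so $\gamma\in\ell^s\mathbb Z[\alpha]$. Hence $T_j\in\ell^s\mathbb Z[1/f_0]$ for $j\ge0$.

Let $1\le j\le D$, and suppose that $j+k\notin X$ for all $k\in E$. We have $T_j=\sum_kb_kS_{j+k}$. By Proposition 4.1, $f_0^{\,r+L+1}T_j$ is an integer of absolute value $\ll D^{1-2\delta}$. It is divisible by $\ell^s\ge D^2$, so it is zero. Therefore
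$$\#Y\le\#E\cdot\#\big(X\cap[1,J]\big).$$

By (4.1), there are $\ll JD^{-1+11\delta}\ll D^{12\delta}$ multiples of elements of $B$ up to $J$. By (2.3), there are $\ll D^{2N\delta}$ elements of $\Sigma$ up to $J$. Multiplying these two counts proves the proposition. $\square$

## 5. Returning to Several Variables

**5.1. Lifting the exponents** Put
$$H=D^{(2N+16)\delta}=D^{1/(12n)}.$$

**Lemma 5.1.** *Every $j\in Y$ has the form $j=\langle\hat\jmath,a\rangle$, where $\hat\jmath=\lambda/m$ with $\lambda\in\mathbb Z^n$, $|\lambda|\le H$ and $1\le m\le H$.*

*Proof.* By Lemma 3.1, $f_0^{\lceil J/e_1\rceil}T_j$ is a nonzero integer, and the logarithm of its absolute value is $\ll D^\delta\log D$. So it has $\ll D^{2\delta}$ prime factors.

Put $M=D^{(2N+13)\delta}$. By Chebyshev's estimate and Proposition 4.2, there are more than $\#Y$ primes $p\le M$ that divide neither this integer nor $f_0$.

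Let $p$ be such a prime, and put $\beta=\gamma\alpha^j$. The characteristic polynomial of $\beta$ has coefficients in $\mathbb Z_{(p)}$. Lemma 3.4 gives
$$\operatorname{Tr}(\beta^p)\equiv T_j\not\equiv0\pmod p .$$
On the other hand,
$$\operatorname{Tr}(\beta^p)=\sum_{k_1,\dots,k_{p-1}\in E}b_{k_1}\cdots b_{k_{p-1}}\,T_{pj+k_1+\dots+k_{p-1}} .$$
So some term on the right is nonzero. By (4.10) there are $y_p\in Y$ and $\sigma\in\Sigma$ with
$$pj+k_1+\dots+k_{p-1}=y_p+\sigma .$$
Here $\sigma\le pJ$, so $\sigma$ is a sum of $\ll pD^{2\delta}$ of the $e_i$. Consequently
$$pj-y_p=\langle\lambda^{(p)},a\rangle,\qquad\lambda^{(p)}\in\mathbb Z^n,\qquad|\lambda^{(p)}|\ll MD^{2\delta}.$$

Two of our primes, say $p>p'$, have $y_p=y_{p'}$. Take $m=p-p'$ and $\lambda=\lambda^{(p)}-\lambda^{(p')}$. $\square$

Choose one such $\hat\jmath$ for each $j\in Y$, and put $\hat0=0$. Let $\Lambda_g$ be the lattice generated by $\mathbb Z^n$ and these vectors. It is $a$-integral. For $R>0$, put
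$$\mathcal E(R)=\{\hat\jmath_1+\hat\jmath_2+\lambda:\ j_1,j_2\in Y\cup\{0\},\ \lambda\in\mathbb Z^n,\ |\lambda|\le R\}.$$

The map $\langle\cdot,a\rangle$ is injective on $\mathcal E(H)$. To see this, take the difference of two elements of $\mathcal E(H)$ and clear the four denominators. The result is an integer vector of size at most $6H^5\le|a|^{1/(2n)}$, so (G1) applies.

**Lemma 5.2.** *Suppose that $P\in\mathbb Q[\Lambda_g]$ has its exponents in $\mathcal E(D^{2\delta})$, and that $f$ divides $P_a$ in $\mathbb Q[t^{\pm1}]$. Then $F$ divides $P$.*

*Proof.* Put $W=P_a/f$. The power series $1/f$ has its exponents in $\Sigma$. So every exponent of $W$ has the form $e+\sigma$, where $e$ is an exponent of $P_a$ and $\sigma\in\Sigma$.

The exponents of $W$ do not exceed the largest exponent of $P_a$. Hence $\sigma\ll D^{2\delta}|a|$, and $\sigma$ is a sum of $\ll D^{3\delta}$ of the $e_i$.

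It follows that $W=\widetilde W_a$ for some $\widetilde W\in\mathbb Q[\Lambda_g]$ with exponents in $\mathcal E(O(D^{3\delta}))$. Then $P-F\widetilde W$ has its exponents in $\mathcal E(H)$, and it specializes to zero. By injectivity, $P=F\widetilde W$. $\square$

**5.2. Lifting the factor**

**Theorem 5.3.** *The polynomial $Kf$ is squarefree. For each of its irreducible factors $g$, there is a divisor $F_g$ of $F$ in $\mathbb Q[\Lambda_g]$ with $K(F_g)_a=g$.*

*Proof.* Put
$$\Gamma(t)=\big(t^{-\ell D}f(t^\ell)\big)^s,$$
so that $\Gamma(1/\alpha)=\gamma$. Consider
$$G(t)=\sum_{j\ge1}T_jt^j=\sum_{\nu=1}^d\Gamma(1/\alpha_\nu)\frac{\alpha_\nu t}{1-\alpha_\nu t}.$$
Since $\gamma\neq0$, the function $G$ has a simple pole at each root of $g$, and no other pole in $\mathbb C^*$.

Put $U=fG$ and $V=-\Gamma\cdot tf'$. By the recurrence for $T_j$, $U$ is a polynomial of degree at most $D$. Hence $U=\widetilde U_a$ and $V=\widetilde V_a$, where
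$$\widetilde U=\sum_{j\in Y}\ \sum_{i:\ j+e_i\le D}f_iT_j\,x^{\hat\jmath+\lambda_i},$$
$$\widetilde V=-\big(x^{-\ell\lambda_N}F(x_1^\ell,\dots,x_n^\ell)\big)^s\sum_{i}f_ie_ix^{\lambda_i}.$$
Both $\widetilde U^2$ and $\widetilde U(\widetilde U-\widetilde V)$ have their exponents in $\mathcal E(D^{2\delta})$. Also, $F$ is squarefree in $\mathbb Q[\Lambda_g]$, because this ring is étale over $\mathbb Q[\mathbb Z^n]$.

*Step 1: $g$ is a simple factor of $f$.* Suppose that $g^2\mid f$. Then $U^2/f=fG^2$ has no pole in $\mathbb C^*$, so $f\mid U^2$. Lemma 5.2 gives $F\mid\widetilde U^2$, and hence $F\mid\widetilde U$. But then $G=U/f$ is a Laurent polynomial, which is false. Since $g$ was arbitrary, $Kf$ is squarefree.

*Step 2: $f$ divides $U(U-V)$.* We have
$$\frac{U(U-V)}f=f\cdot G\cdot\Big(G-\frac Vf\Big).$$
At a root of $g$, the functions $G$ and $V/f=-\Gamma\,tf'/f$ have the same polar part, by Step 1. So the last factor is regular there, and so is $fG$. At any other root of $f$, the function $G$ is regular and $V/f$ has at most a simple pole. Thus the product has no pole in $\mathbb C^*$.

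*Step 3: construction of $F_g$.* By Step 2 and Lemma 5.2, $F$ divides $\widetilde U(\widetilde U-\widetilde V)$. Write $F=F'F_g$, where $F'=\gcd(F,\widetilde U)$. Since $F$ is squarefree, $F_g$ divides $\widetilde U-\widetilde V$.

As $F'_a$ divides $U$, every pole of $G=U/f$ in $\mathbb C^*$ is a root of $(F_g)_a$. Hence $g$ divides $(F_g)_a$.

Conversely, let $t_0\ne0$ be a root of $(F_g)_a$ that is neither a root of unity nor a root of $g$. Then $U(t_0)=f(t_0)G(t_0)=0$. On the other hand, $f'(t_0)\ne0$ by Step 1, and $\Gamma(t_0)\ne0$ by Corollary 3.3. So $V(t_0)\ne0$. This contradicts the fact that $(F_g)_a$ divides $U-V$. Since $Kf$ is squarefree, we conclude that $K(F_g)_a=g$. $\square$

**5.3. The main theorems**

*Proof of Theorem 1.2.* The count of non-generic vectors is Lemma 2.2. Let $a$ be generic with $|a|$ large.

Using Theorem 2.3, choose $k_0$ such that $F$ has the largest possible number of irreducible factors in $\mathbb Q[k_0^{-1}\mathbb Z^n]$. These factors remain irreducible over every larger lattice. Put
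$$\Lambda=\{\lambda\in k_0^{-1}\mathbb Z^n:\ \langle\lambda,a\rangle\in\mathbb Z\}.$$
This lattice is $a$-integral, and its index is at most $k_0^n$. Let $F=P_1\cdots P_k$ be the factorization in $\mathbb Q[\Lambda]$.

Let $g$ be an irreducible factor of $Kf$. Up to a unit, $F_g$ is a product of irreducible factors of $F$ in $\mathbb Q[k_0^{-1}\mathbb Z^n]$. So, after division by one of its monomials, $F_g$ has its exponents in
$$\Lambda_g\cap k_0^{-1}\mathbb Z^n\subset\Lambda .$$
The same is true of $F/F_g$. Thus $F_g$ is, up to a unit, a product of some of the $P_i$.

Since $K(F_g)_a=g$ is irreducible, one of these $P_i$ satisfies $K(P_i)_a=g$. Since $Kf$ is squarefree, $g$ divides no other $(P_{i'})_a$. Therefore each $K(P_i)_a$ is irreducible or constant, and these polynomials are pairwise coprime.

It remains to exclude the constant case. The irreducible factors of $F$ in $\overline{\mathbb Q}[\Lambda]$ are permuted transitively by $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ together with the twists by characters of $\Lambda/\mathbb Z^n$. So they have the same Newton polytope up to translation. Their number is $O(1)$, because there are only finitely many possibilities for $\Lambda$. Hence the function $\langle\cdot,a\rangle$ has width $\gg D$ on the Newton polytope of each $P_i$.

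These widths add up to $D$. So do the degrees of the $(P_i)_a$, where the degree of a Laurent polynomial is the difference of its extreme exponents. No degree exceeds the corresponding width, so the two are equal. Thus
$$\deg(P_i)_a\gg D\ge|a|/\log|a| .$$
By Lemma 2.5, $K(P_i)_a$ is not constant. $\square$

*Proof of Theorem 1.1.* A cyclotomic $F$ becomes reducible after a suitable substitution $x_i\mapsto x_i^k$. So the hypothesis implies that $F$ is not cyclotomic. It also implies that $F$ is irreducible in $\mathbb Q[\Lambda]$ for every lattice $\Lambda$. Now apply Theorem 1.2. $\square$

## 6. Example

*Proof of Theorem 1.3.* By Theorem 1.1, it is enough to show that
$$c_0+\sum_{i=1}^nc_i(x_i^k+x_i^{-k})$$
is irreducible for every $k\ge1$.

Work first over any algebraically closed field of characteristic zero. Let $u\ne\pm2c_1\pm2c_2$ be an element of it, and put
$$\Phi=c_1(x_1^k+x_1^{-k})+c_2(x_2^k+x_2^{-k})+u .$$
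Both partial derivatives of $\Phi$ vanish only where $x_1^{2k}=x_2^{2k}=1$. So $\Phi=0$ has no singular point in the torus. The edge polynomials $c_1x_1^{\pm k}+c_2x_2^{\pm k}$ also define smooth curves in the torus.

Suppose that $\Phi=\Phi_1\Phi_2$, where neither factor is a monomial. The Newton polygon of $\Phi$ is two-dimensional, so those of $\Phi_1$ and $\Phi_2$ have positive mixed area. By Bernstein's theorem [3], either $\Phi_1$ and $\Phi_2$ have a common zero in the torus, or their initial forms in some direction do. In both cases we obtain a singular point of the kind just excluded. Hence $\Phi$ is irreducible.

For $n=2$, take $u=c_0$. For $n\ge3$, take
$$u=c_0+\sum_{i\ge3}c_i(x_i^k+x_i^{-k}),$$
which is transcendental over $\mathbb Q$. Our polynomial is then irreducible over $\mathbb Q(x_3,\dots,x_n)$. It has no non-unit factor involving only $x_3,\dots,x_n$, because the coefficient of $x_1^k$ is the constant $c_1$. $\square$

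When $n=2$ and $c_1=c_2=1$, the exceptional set can be described more precisely.

**Corollary 6.1.** *Let $c\notin\{0,\pm4\}$ be an integer and let $\varepsilon>0$. For all but finitely many coprime pairs $(a,b)$ with $0<b\le(1-\varepsilon)a$, the non-cyclotomic part of*
$$t^{2a}+t^{a+b}+c\,t^a+t^{a-b}+1$$
*is irreducible.*

*Proof.* Every nonzero integer vector orthogonal to $(a,b)$ has size at least $a$, so (G1) holds. The first gap is $a-b\ge\varepsilon a$, so (G2) holds for large $a$. Condition (G3) is empty. Now apply Theorem 1.2 together with the irreducibility proved above. $\square$

## 7. Final Comments

(1) Conjecture 1 remains open for non-generic vectors. The most serious restriction is (G2). Without it, the roots of $f$ can lie much farther than $(\log D)/D$ from the unit circle, and Lemma 3.5 fails. The simplest case we cannot treat is
$$t^kP(t)+t^{\deg P}P(1/t),\qquad k\to\infty,$$
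where $P$ is a fixed irreducible polynomial with several roots outside the unit circle. Condition (G1) is used only for the injectivity in Section 5.1 and in Lemma 2.5. Condition (G3) is used only to pass over the irregular indices in Proposition 4.1.

(2) Reciprocal polynomials occur throughout low-dimensional topology. For instance, let $\Theta$ be the Teichmüller polynomial of a fibered face of a hyperbolic 3-manifold [14]. The stretch factor of a primitive class $a$ in the cone over this face is a root of $\Theta_a$. Apply Theorem 1.2 to the non-cyclotomic irreducible factors of $\Theta$. It shows that, for almost all such $a$, the minimal polynomial of the stretch factor is $KP_a$, where $P$ belongs to a finite list. By Lemma 2.5, the degree of the stretch factor is then the width of the Newton polytope of $P$ in the direction $a$, up to an error $O(|a|^{1-1/(2n)})$. Here $n$ is the first Betti number.

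## References

[1] F. Amoroso and M. Sombra, *Factorization of bivariate sparse polynomials*, Acta Arith. 191 (2019).

[2] F. Amoroso, M. Sombra and U. Zannier, *Unlikely intersections and multiple roots of sparse polynomials*, Math. Z. 287 (2017).

[3] D. N. Bernstein, *The number of roots of a system of equations*, Funct. Anal. Appl. 9 (1975).

[4] V. Dimitrov, *A proof of the Schinzel–Zassenhaus conjecture on polynomials*, arXiv:1912.12545.

[5] E. Dobrowolski, *On a question of Lehmer and the number of irreducible factors of a polynomial*, Acta Arith. 34 (1979).

[6] C. Favre and J. Rivera-Letelier, *Équidistribution quantitative des points de petite hauteur sur la droite projective*, Math. Ann. 335 (2006).

[7] M. Filaseta, K. Ford and S. Konyagin, *On an irreducibility theorem of A. Schinzel associated with coverings of the integers*, Illinois J. Math. 44 (2000).

[8] S. Garoufalidis and B. Jeon, *On the trace fields of hyperbolic Dehn fillings*, arXiv:2103.00767.

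[9] E. Gourin, *On irreducible polynomials in several variables which become reducible when the variables are replaced by powers of themselves*, Trans. Amer. Math. Soc. 32 (1930).

[10] B. Jeon, *Hyperbolic 3-manifolds of bounded volume and trace field degree*, arXiv:1305.0611.

[11] J. Kari and M. Szabados, *An algebraic geometric approach to Nivat's conjecture*, Inform. and Comput. 271 (2020).

[12] M. Laurent, *Équations diophantiennes exponentielles*, Invent. Math. 78 (1984).

[13] W. Ljunggren, *On the irreducibility of certain trinomials and quadrinomials*, Math. Scand. 8 (1960).

[14] C. T. McMullen, *Polynomial invariants for fibered 3-manifolds and Teichmüller geodesics for foliations*, Ann. Sci. École Norm. Sup. 33 (2000).

[15] W. Sawin, M. Shusterman and M. Stoll, *Irreducibility of polynomials with a large gap*, Acta Arith. 192 (2020).

[16] A. Schinzel, *On the reducibility of polynomials and in particular of trinomials*, Acta Arith. 11 (1965).

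[17] A. Schinzel, *Reducibility of lacunary polynomials I*, Acta Arith. 16 (1969/70).

[18] A. Schinzel, *Polynomials with Special Regard to Reducibility*, with an appendix by U. Zannier, Cambridge University Press, 2000.
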